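\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Md}{\mathcal{M}_2^{\mathrm{disk}}}
\newcommand{\Mw}{\mathcal{M}^{\mathrm{wedge}}}
\newcommand{\Pd}{P^{\mathrm{disk}}}
\newcommand{\sfp}{\mathsf{p}}
\newcommand{\sfn}{\mathsf{n}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\eps}{\varepsilon}
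\newcommand{\crit}{\frac{\gamma^2}{2}}
\let\Re\undefined
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\SLE}{SLE}

\begin{document}

\title{Conformal welding of quantum disks without pinching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ang, Holden and Sun proved that an independent $\SLE_\kappa(W_1-2;W_2-2)$ curve cuts a quantum disk of weight $W_1+W_2$ into quantum disks of weights $W_1$ and $W_2$. Their proof pinches a quantum wedge at a bottleneck. We give a short proof, valid for all positive weights and all boundary lengths. A wedge can be turned into a disk by an exact resampling at its infinite end, and we show that this can be done in any conformal coordinate. As a result, the beads cut out near one end of a disk have the same conditional law as in a wedge. By the reversibility of SLE this also holds at the other end, and the two statements together determine the law of the pieces. The critical weight $\crit$ needs no separate argument.
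\end{abstract}

\section{Introduction}

Liouville quantum gravity (LQG) with parameter $\gamma\in(0,2)$ is the random geometry obtained by exponentiating a Gaussian free field (GFF) \cite{DS}. Sheffield \cite{She} discovered that when two suitable LQG surfaces are glued according to boundary length, the seam is a Schramm--Loewner evolution (SLE) with parameter $\kappa=\gamma^2$. Duplantier, Miller and Sheffield \cite{DMS} extended this to all \emph{quantum wedges}, which are infinite surfaces with two marked boundary points, indexed by a weight $W>0$.
\begin{quote}
The two sides of an independent $\SLE_\kappa(W_1-2;W_2-2)$ curve on a wedge of weight $W_1+W_2$ are independent wedges of weights $W_1$ and $W_2$.
\end{quote}
The finite surfaces corresponding to wedges are the two-pointed \emph{quantum disks}. For these, Ang, Holden and Sun \cite[Theorem 2.2]{AHS} proved the following; the precise statement is Theorem~\ref{thm-two} below.
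\begin{quote}
The two sides of the same curve on a disk of weight $W_1+W_2$ are disks of weights $W_1$ and $W_2$, which interact only through the length of their common boundary.
\end{quote}
This theorem underlies many later welding identities and exact formulas, for example those of \cite{AHS-int,ARS,ASY,AY}. Its proof fills Sections 3--6 and Appendices A--B of \cite{AHS}. There a wedge is conditioned on two rare bottleneck events, one defined by the field and one by the curves. The events are shown to be compatible, and a limit is taken with the help of distortion estimates and an asymptotic independence property of SLE. The weight $\crit$ requires a further limit in the weights.

We give a proof in which no rare event is conditioned on and no convergence of surfaces or curves is needed. It also gives the version with several curves \cite[Theorem 2.3]{AHS}. From \cite{AHS} we import only definitions. As in that paper, we start from the wedge theorem and the uniqueness of conformal welding. Our other input about SLE is the reversibility theorem of Miller and Sheffield \cite{MS}, on which the proof in \cite{AHS} does not rely. We do not revisit the results of \cite{AHS} on quantum spheres or mating of trees.

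\bigskip
\noindent\textbf{Proof ideas.}
Surfaces of weight less than $\crit$ are called thin, and are Poissonian chains of beads. Cut a wedge of weight at least $\crit$ into thin wedges, and mark a bead in each of them. The chains before the marks are independent thin disks. They affect the rest of the surface only through a vector $x$, which records the mismatches between their boundary lengths.

A disk is obtained from a wedge by resampling the average of the field near the infinite end. Our first observation is that the resampling has the same effect in every conformal coordinate at that end. We may therefore use a coordinate determined by $x$ and by the beads from the marks onward. This leaves the conditional law of the earlier beads unchanged, so in the disk they are still thin disks with prescribed mismatch.

Our second observation is that this is enough. Unlike a wedge, a disk is symmetric in its two ends, so the beads after the marks are also thin disks with prescribed mismatch. Marking two beads in each chain and comparing the two descriptions identifies the law of the chains in a few lines.

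\medskip
\noindent\textbf{Earlier work.}
Three devices come from \cite[Sections 4 and 6]{AHS}: decomposing a thin surface at a marked bead, splitting thick pieces into thin ones, and attaching an auxiliary disk to treat a thin total weight. Changing an insertion of the field inside a welding identity by a change of measure is a technique of \cite{AHS-int,ARS}. Our Proposition~\ref{prop-chart} is a relative of it, in which the insertion sits at an endpoint of the curves. In the notation of those papers it replaces $2Q-\beta$ by $\beta$. These insertions have the same conformal weight, which explains why no conformal derivative appears. Identifying a law from overlapping resampling properties is the method of \cite{MS} for pairs of curves and of \cite{ASY,AY} for Liouville fields.

\medskip
\noindent\textbf{Paper outline.}
Section~\ref{sec-def} contains the definitions, the statements and the results we cite. Section~\ref{sec-chart} turns a wedge into a disk, Section~\ref{sec-thin} proves the theorem for thin pieces, and Section~\ref{sec-end} passes to general weights and to prescribed boundary lengths.

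\section{Quantum surfaces and statement of the results}\label{sec-def}

We recall wedges and disks in Section~\ref{subsec-prelim} and state the theorems in Section~\ref{subsec-main}. Disks with given boundary lengths are defined in Section~\ref{subsec-disint}, and the facts about SLE that we use are listed in Section~\ref{subsec-sle}.

\subsection{Preliminaries}\label{subsec-prelim}

Fix $\gamma\in(0,2)$, and set $\kappa=\gamma^2$ and $Q=\frac\gamma2+\frac2\gamma$. A \emph{quantum surface} is a domain $D$ with a distribution $\phi$, modulo the coordinate changes
\[
(D,\phi)\mapsto (g(D),\,g\bullet\phi),\qquad g\bullet\phi:=\phi\circ g^{-1}+Q\log|(g^{-1})'|,
\]
where $g$ is conformal. Marked points and curves are carried along by $g$. The quantum boundary length $\nu_\phi$ is invariant under coordinate changes, and $\nu_{\phi+f}=e^{\gamma f/2}\nu_\phi$ for continuous $f$. We use the language of probability for infinite measures, and write $\sigma[\Phi;E]=\int_E\Phi\,d\sigma$. All our measures are countable sums of finite measures, so Tonelli's theorem applies.

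Let $\cS=\R\times(0,\pi)$ and $\cS_+=(0,\infty)\times(0,\pi)$. A \emph{bead} is a simply connected quantum surface with two marked boundary points. It has an embedding $(\cS,\phi,-\infty,+\infty)$, unique up to translation, in which its left side is $\R+i\pi$ and its right side is $\R$. We write $X_t$ for the average of $\phi$ on $[t,t+i\pi]$, and call $\phi-X_{\Re(\cdot)}$ the \emph{lateral part}. For a Neumann GFF, $X$ is a Brownian motion of variance $2$ and is independent of the lateral part, whose law is invariant under translations and under $z\mapsto-\bar z$; see \cite[Section 4.1]{DMS}.

\begin{definition}[Thick wedges and disks]\label{def-thick}
Let $W\ge\crit$ and $a=\frac W\gamma-\frac\gamma2\ge0$. With $B$ a standard Brownian motion, let $\sfp_x$ be the law of $(x+B_{2t}+at)_{t\ge0}$. Let $Y,Y'$ be independent copies of $(B_{2t}-at)_{t\geq0}$ conditioned to stay negative. The following beads have the lateral part of a Neumann GFF, independent of $X$.
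\begin{itemize}
\item The wedge $\Mw(W)$ has $(X_t)_{t\ge0}\sim\sfp_0$ and, independently, $X_{-t}=Y_t$ for $t\geq0$.
\item The disk $\Md(W)$ has $X_{-t}=c+Y_t$ and $X_t=c+Y'_t$ for $t\ge 0$, where $c$ is sampled independently from $\frac\gamma2e^{-ac}\,dc$ on $\R$.
\end{itemize}
\end{definition}
The infinite end of our wedge is $+\infty$, which is opposite to the convention of \cite{AHS}. Adding a constant to the field does not change the law of a wedge as a quantum surface \cite[Section 4]{DMS}. Hence, if a wedge is embedded so that $X$ first hits $x$ at time $0$, then the past of $X$ is a copy of $x+Y$ and its future has law $\sfp_x$.

A \emph{chain} is a countable totally ordered family of beads, and a thick surface is a chain with one bead. We write concatenation as a product. Let $L(C)$ and $R(C)$ be the total left and right boundary lengths of a chain $C$.

\begin{definition}[Thin wedges and disks]\label{def-thin}
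Let $0<W<\crit$ and $C_W=(1-\frac{2W}{\gamma^2})^2$. Take a Poisson point process $\{(u,b_u)\}$ with intensity $\mathrm{Leb}_{\R_+}\times\Md(\gamma^2-W)$. Then $\Mw(W)$ is the law of the chain $(b_u)_{u>0}$, and $\Md(W)$ is the law of $(b_u)_{u\le T}$, where $T$ is sampled independently from $C_W^{-1}\mathrm{Leb}_{\R_+}$.
\end{definition}
Thick and thin disks have finite boundary lengths \cite{DMS}, and their laws are $\sigma$-finite. These laws are invariant under \emph{reflection}, by which we mean applying $z\mapsto-\bar z$ to each bead and reversing the order of the beads. Reflection preserves $L$ and $R$.

Given a measure $\sigma$ on chains, let $\sigma^\bullet$ be obtained by marking a bead according to counting measure. For tuples of chains we mark one bead in each. For chains of finite length, $\sigma^\bullet$ determines $\sigma$: restrict to the event that the mark is the first bead of maximal left length. We write a marked chain as $AbJ$, where $b$ is the mark. For $W<\crit$, the Mecke formula for Poisson processes \cite[Theorem 4.1]{LP} gives
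\begin{equation}\label{eq-mecke}
\Mw(W)^\bullet=m_W\times\Mw(W),\qquad \Md(W)^\bullet=m_W\times\Md(W),
\end{equation}
where $m_W:=C_W\,\Md(W)\times\Md(\gamma^2-W)$ is the factor describing $(A,b)$.

\subsection{Main results}\label{subsec-main}

The measures $\Md(W;\ell,\ell')$, defined in Section~\ref{subsec-disint}, disintegrate $\Md(W)$ according to $(L,R)=(\ell,\ell')$. The notation $\sigma\otimes\SLE_\kappa(\rho_1;\rho_2)$ means that we sample a surface from $\sigma$ and draw an independent $\SLE_\kappa(\rho_1;\rho_2)$ between the marked points of each bead.

\begin{theorem}[Two disks]\label{thm-two}
For $W_1,W_2>0$ there is a constant $c\in(0,\infty)$ such that, for every $\ell,\ell'>0$,
\[
\Md(W_1+W_2;\ell,\ell')\otimes\SLE_\kappa(W_1-2;W_2-2)=c\int_0^\infty\Md(W_1;\ell,s)\times\Md(W_2;s,\ell')\,ds .
\]
\end{theorem}
The identity means two things. The surfaces on the two sides of the curve have the law on the right. Moreover, the curve-decorated surface is their conformal welding according to quantum length, and is determined by them.

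We prove this for any number of curves. Regard a surface of weight $W$ as a single \emph{part}. A \emph{step} splits a part of weight $w_1+w_2$ into a left part of weight $w_1$ and a right part of weight $w_2$, by drawing an independent $\SLE_\kappa(w_1-2;w_2-2)$ in each of its beads. A \emph{subdivision} of $W$ into $(W_1,\dots,W_n)$ is the law $\cP$ of the curves drawn by a fixed finite sequence of steps, after which the parts have weights $W_1,\dots,W_n$ from left to right. Each part is a chain, whose beads are components of the complement of the curves. The law $\cP^{\rm disk}(W_1,\dots,W_n)$ of \cite{AHS} is a subdivision.

\begin{theorem}[Several disks]\label{thm-many}
Let $n\ge2$ and let $\cP$ be a subdivision of $W$ into $(W_1,\dots,W_n)$. There is a constant $c\in(0,\infty)$ such that, for every $\ell_0,\ell_n>0$,
\begin{equation}\label{eq-many}
\Md(W;\ell_0,\ell_n)\otimes\cP=c\int_{(0,\infty)^{n-1}}\prod_{j=1}^n\Md(W_j;\ell_{j-1},\ell_j)\,d\ell_1\cdots d\ell_{n-1}.
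\end{equation}
\end{theorem}
Theorem~\ref{thm-two} is the case $n=2$.

\subsection{Disks with prescribed boundary lengths}\label{subsec-disint}

A disintegration is unique only for almost every $(\ell,\ell')$, so the theorems refer to a particular version. We recall the one chosen in \cite[Sections 2.6 and 4]{AHS}. Its exact form matters only in Section~\ref{subsec-every}.

Write $(f,g)_\nabla=\frac1{2\pi}\int\nabla f\cdot\nabla g$. A \emph{left bump} is a compactly supported function $f$ on $\overline\cS$ with $(f,f)_\nabla=1$ which extends smoothly by even reflection, vanishes near the right side, and on the left side is positive on an open interval $I_f$ and zero elsewhere. Right bumps are defined likewise. Suppose that the \emph{coefficient} $\alpha=(\phi,f)_\nabla$ is a standard Gaussian independent of $\phi-\alpha f$. Given $\phi-\alpha f$, the length $\nu_\phi(I_f)$ is a smooth increasing function of $\alpha$ with range $(0,\infty)$. It therefore has a continuous density, whose value at $\nu_\phi(I_f)$ is a constant times
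\begin{equation}\label{eq-pf}
p_f(\phi):=\frac{\exp\bigl(-\frac12(\phi,f)_\nabla^2\bigr)}{\int f\,d\nu_\phi}.
\end{equation}

For $W\ge\crit$, sample $\phi$ from $\Md(W)$. Choose a left bump $f_1$ and a right bump $f_2$ with disjoint supports and zero vertical averages, at a location depending only on $X$. Change their coefficients so that $(L,R)=(\ell,\ell')$, discarding the sample if this is impossible, and weight by the two densities at the new lengths. This defines $\Md(W;\ell,\ell')$.

The choice of bumps is immaterial because of the following \emph{exchange principle}. If $u,v$ are independent with densities $p,q$, then $p(s-v)q(v)\,dv$ and $p(u)q(s-u)\,du$ describe the same measure on $\{u+v=s\}$. Thus two choices with disjoint supports give the same result, and any two choices have supports disjoint from those of some third choice.

For $W<\crit$, the constraint is absorbed by a marked bead:
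\begin{equation}\label{eq-thin-disint}
\Md(W;\ell,\ell')^\bullet=C_W\,\Md(W)(dA)\,\Md(W)(dJ)\,\Md\bigl(\gamma^2-W;\ell-L(AJ),\ell'-R(AJ)\bigr)(db).
\end{equation}
Here and below, a measure with a nonpositive length argument is zero. The right side does come from an unmarked measure: if we mark a second bead, it becomes symmetric in the two marks by \eqref{eq-mecke} and the exchange principle.

For all $W,\ell,\ell'>0$ the measure $\Md(W;\ell,\ell')$ is nonzero, as one sees by taking $c$ very negative in Definition~\ref{def-thick} or $T$ small in Definition~\ref{def-thin}.

\subsection{Inputs on SLE}\label{subsec-sle}

Let $\cP$ be a subdivision of $W$ into $(W_1,\dots,W_n)$. We say that \emph{lengths match} on a subdivided surface if, on every curve, the quantum lengths measured from its two sides give the same continuous parametrization. We use three known facts, each obtained by applying the cited result once for every step of $\cP$.

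\begin{enumerate}
\item[(I1)] \emph{Welding of wedges} \cite[Theorems 1.2 and 1.4]{DMS}. Under $\Mw(W)\otimes\cP$, the parts are independent wedges of weights $W_1,\dots,W_n$, and lengths match.
\item[(I2)] \emph{Reversibility} \cite[Theorem 1.1]{MS}. For $\rho_1,\rho_2>-2$, the law of $\SLE_\kappa(\rho_1;\rho_2)$ in $(\cS,-\infty,+\infty)$, viewed as a set, is invariant under $z\mapsto-\bar z$. Hence $\Md(W)\otimes\cP$ is invariant under reflection.
\item[(I3)] \emph{Removability} \cite{RS,JS}. Almost surely, every homeomorphism from an open subset of $\cS$ into the plane which is conformal off the curves is conformal.
\end{enumerate}
Fact (I3) is the usual reason for the uniqueness of welding; compare \cite[Section 3.5]{DMS}. An $\SLE_\kappa$ arc lies on the boundary of a H\"older domain \cite{RS}, and such boundaries are removable for continuous $W^{1,2}$ functions \cite{JS}. This property is local, as one can multiply by a cutoff. Away from the boundary, $\SLE_\kappa(\rho_1;\rho_2)$ is locally absolutely continuous with respect to $\SLE_\kappa$. So the curves can be removed one at a time, starting with the last one drawn.

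If two subdivided surfaces with matching lengths have the same parts, then they are related by a homeomorphism which is conformal off the curves. By (I3), \emph{the parts therefore determine the curve-decorated surface}. For the same reason, final segments of the parts determine the interior of the region they cover, once we know how the boundaries of neighboring segments are aligned.

\section{Resampling the end of a thick wedge yields a disk}\label{sec-chart}

This section concerns only the field. We fix $W\ge\crit$, express the disk as a resampling of the wedge, and prove in Proposition~\ref{prop-chart} that the coordinate used for the resampling does not matter.

For $x\in\R$, define a measure $\sfn_x$ on paths as follows. Sample $c$ from $1_{c>x}\frac\gamma2e^{-ac}\,dc$, run a path with law $\sfp_x$ until it hits $c$, and continue it by an independent copy of $c+Y$. (For $a=0$ this measure is infinite, and is of the type studied in \cite{NRY}.) For $x<M$ put $s_M(x)=\int_x^M\frac\gamma2e^{-ac}\,dc$. Then for every nonnegative function $\Phi$ of $X|_{[0,t]}$,
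\begin{equation}\label{eq-williams}
\sfn_x\bigl[\Phi;\ \sup X<M\bigr]=\sfp_x\Bigl[\Phi\,s_M(X_t);\ \sup_{[0,t]}X<M\Bigr].
\end{equation}
This is Williams' decomposition of a transient diffusion at its maximum \cite{Wil}. Indeed, $s_M$ is harmonic for $\partial_x^2+a\partial_x$, so the right side is $s_M(x)$ times the law of a Doob transform. The transformed process hits $c\in(x,M)$ with probability $s_M(c)/s_M(x)$. Given that its maximum is $c$, it evolves as $\sfp_x$ until it hits $c$, and then as an independent copy of $c+Y$.

We record two consequences of \eqref{eq-williams}.
\begin{enumerate}
\item[(a)] For every $t$, we can sample from $\sfn_x$ by running $\sfp_x$ until time $t$ and continuing with $\sfn_{X_t}$. This follows from the Markov property of the Doob transform on letting $M\to\infty$.
\item[(b)] Under both $\sfp_x$ and $\sfn_x$, the oscillation of the path on $[t-Ce^{-t},t+Ce^{-t}]$ tends to $0$ almost everywhere, for every $C$. Indeed, under $\sfn_x$ the path tends to $-\infty$, and the drift $a+2(\log s_M)'$ of the Doob transform is bounded on $(-\infty,M-1]$.
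\end{enumerate}

Fix $r\in\R$. Let $P$ be the law of the field of a wedge, embedded so that $X$ first hits $-r$ at time $0$. Let $\Pd$ be the law of the field of $\Md(W)$, restricted to $\{\sup X>-r\}$ and embedded in the same way. By Definition~\ref{def-thick} and the remark after it, the average process of a disk up to its maximum $c$ is that of a wedge up to its first visit to $c$. Hence
\begin{equation}\label{eq-disk-from-wedge}
\Pd\text{ is obtained from $P$ by replacing $(X_t)_{t\ge0}$ with a sample from $\sfn_{-r}$.}
\end{equation}

An \emph{end chart} is a conformal map $g:U\to\cS_+$, where $U\subset\cS$ contains a half-strip $\{\Re z>t\}$, which fixes $+\infty$ and maps two half-lines of $\partial\cS$ onto the horizontal sides of $\cS_+$. Let $\widetilde X$ be the average process of $g\bullet\phi$. We write $\Pi_g$ for the operation which replaces $(\widetilde X_{1+t})_{t\ge0}$ with a sample from $\sfn_{\widetilde X_1}$. It adds to $\phi$ a continuous function of $\Re g$ that vanishes outside $\{z\in U:\Re g(z)>1\}$. Note that the definition of $\Pi_g$ does not involve $r$.

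\begin{proposition}\label{prop-chart}
For every deterministic end chart $g$ with $U\subset\cS_+$, the operation $\Pi_g$ sends $P$ to $\Pd$.
\end{proposition}

\begin{proof}
Let $\widetilde P$ be the image of $P$ under $\Pi_g$. Schwarz reflection in the coordinate $e^{-z}$ gives $g(z)=z+b+O(e^{-\Re z})$ for some $b\in\R$, and $g'(z)\to1$ as $\Re z\to\infty$. For $t\ge t_0:=1-b$, set
\[
Z_t=\widetilde X_{t+b},\qquad U_t=\{z\in U:\Re g(z)>t+b\}.
\]
Let $\cF_t$ be generated by the field in $\{\Re z<t\}$, and $\cG_t$ by the field outside $U_t$. There is a constant $C$ such that, with $\eps_t=Ce^{-t}$, for all large $t$ we have
\[
\cF_{t-\eps_t}\subset\cG_t\subset\cF_{t+\eps_t},\qquad \cG_{t-\eps_t}\subset\cF_t\subset\cG_{t+\eps_t}.
\]

\emph{Step 1: under $P$, the process $Z$ is a drifted Brownian motion and $Z_t-X_t\to0$ almost surely.}
On $\cS_+$, the field is a Neumann GFF plus $a\Re z-r$. By the Markov property of the GFF \cite[Section 4.1]{DMS}, we can write $\phi|_{U_t}=h^0+\mathfrak h$. Here $h^0$ is independent of $\cG_t$, and is a GFF with free boundary conditions on the two half-lines and zero boundary conditions on the rest of $\partial U_t$. The function $\mathfrak h$ is $\cG_t$-measurable and harmonic, has zero normal derivative on the half-lines, and satisfies $\mathfrak h(z)=a\Re z+\xi_t+o(1)$ at $+\infty$ for some $\xi_t$.

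The function $g\bullet\mathfrak h$ is also harmonic with zero normal derivative on the horizontal sides. The vertical averages of such a function are affine, so they can be read off from its behavior at $+\infty$. Thus the average of $g\bullet\mathfrak h$ at abscissa $u+b$ is $au+\xi_t$ for $u>t$, and the same is true of the average of $\mathfrak h$ at abscissa $u$, once the segment $[u,u+i\pi]$ lies in $\overline{U_t}$. The field $h^0$ is conformally invariant, and on a half-strip its average process is a Brownian motion of variance $2$ started from $0$, independent of its lateral part. We draw two conclusions.

First, taking $t=t_0$, the process $(Z_{t_0+u}-Z_{t_0})_{u\ge0}$ has law $\sfp_0$. It is independent of $\cG_{t_0}$ and of the lateral part of $g\bullet\phi$ on $\{\Re z>1\}$, taken together. Second, for large $t$,
\[
Z_t-at=\xi_t=P\bigl[X_{t+\eps_t}-a(t+\eps_t)\,\big|\,\cG_t\bigr].
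\]
Since $X_{t-\eps_t}$ is $\cG_t$-measurable, $Z_t-X_{t-\eps_t}-a\eps_t$ is the conditional expectation of a centered Gaussian of variance $4\eps_t$. By Chebyshev's inequality and the Borel--Cantelli lemma, $Z_t-X_t\to0$ along the times $t=\sqrt k$, $k\in\mathbb N$. The oscillations of the drifted Brownian motions $X$ and $Z$ on $[\sqrt k,\sqrt{k+1}]$ tend to $0$, so the convergence holds along all $t$.

\smallskip
\emph{Step 2: $Z_t-X_t\to0$ almost everywhere under $\Pd$ and under $\widetilde P$.}
The replacement in \eqref{eq-disk-from-wedge} adds to the field a function $v(\Re z)$, where $v$ is the difference between the new and old paths. This adds $v(t)$ to $X_t$, and adds to $Z_t$ an average of values of $v$ on $[t-\eps_t,t+\eps_t]$. By (b), the difference tends to $0$. The same argument applies to $\Pi_g$, with the roles of $X$ and $Z$ exchanged. In particular, both $X$ and $Z$ tend to $-\infty$ under both measures.

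\smallskip
\emph{Step 3: comparison.}
Fix $M>-r$. Let $E=\{\sup_{t\ge0}X_t<M\}$ and $E'=\{\sup_{t\ge t_0}Z_t<M\}$, and put
\[
H_t=s_M(X_t)\,1\Bigl\{\sup_{[0,t]}X<M\Bigr\},\qquad H'_t=s_M(Z_t)\,1\Bigl\{\sup_{[t_0,t]}Z<M\Bigr\}.
\]
By \eqref{eq-williams}, the restriction of $\Pd$ to $E$ has density $H_t$ with respect to $P$ on $\cF_t$. By \eqref{eq-williams} and Step~1, the restriction of $\widetilde P$ to $E'$ has density $H'_t$ on $\cG_t$. Both restrictions are finite measures, the second because $Z_{t_0}$ is Gaussian. If $\Phi\ge0$ is $\cF_s$-measurable, then for large $t$,
\[
\widetilde P[\Phi;E']=P[\Phi H'_t]\ \ge\ P[\Phi H'_t;\,H_{t+\eps_t}>0]=\Pd\Bigl[\Phi\,\frac{H'_t}{H_{t+\eps_t}};\,E\Bigr].
\]
The function $\log s_M$ is Lipschitz on $(-\infty,M-1]$. So by Step~2 and (b), the ratio tends to $1$ almost everywhere on $E\cap E'$. Fatou's lemma gives
\[
\widetilde P[\Phi;E']\ge\Pd[\Phi;E\cap E'].
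\]
Since $s$ is arbitrary and both measures are finite, this extends to all measurable $\Phi\ge0$. By Step~2, $E\cap E'$ increases to a set of full $\Pd$-measure as $M\to\infty$, and hence $\widetilde P\ge\Pd$. Exchanging the roles of $(X,\cF,\Pd)$ and $(Z,\cG,\widetilde P)$ gives the reverse inequality.
\end{proof}

\section{Cutting a thick disk into thin parts yields thin disks}\label{sec-thin}

Here we prove \eqref{eq-many}, integrated over the outer lengths, when the whole surface is thick and all the parts are thin. Throughout the section, $\cP$ is a subdivision of $W\ge\crit$ into weights $W_1,\dots,W_n<\crit$, and $\cN$ is the law of the $n$-tuple of parts under $\Md(W)\otimes\cP$.

Boldface letters denote $n$-tuples of chains, which we concatenate coordinatewise. The \emph{mismatch} of a tuple is
\[
x(\bC):=\bigl(R(C_j)-L(C_{j+1})\bigr)_{j=1}^{n-1}\in\R^{n-1},
\]
and it is additive under concatenation. The measure $\mu:=\prod_j\Md(W_j)$ disintegrates according to the mismatch as $\mu=\int\mu_x\,dx$, where
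\[
\mu_x:=\int\prod_{j=1}^n\Md(W_j;\ell_j,r_j)\,d\ell_1\,dr_1\cdots dr_n\qquad\text{with }\ell_{j+1}:=r_j-x_j .
\]
Every $\mu_x$ is nonzero. It is unchanged if the measures $\Md(W_j;\ell,\ell')$ are modified on a null set of $(\ell,\ell')$, and in particular it is invariant under reflection. Note that $\mu_0$ is the integral in \eqref{eq-many}, integrated further over $\ell_0$ and $\ell_n$.

\begin{proposition}\label{prop-thin}
We have $\cN=c\,\mu_0$ for some $c\in(0,\infty)$.
\end{proposition}

For a marked tuple $\bA\bb\bJ$, call $\bH=\bA\bb$ its \emph{head} and $\bT=\bb\bJ$ its \emph{tail}. Let $m=\prod_jm_{W_j}$, a measure on heads, and let $\overline m$ be its reflection, a measure on tails. Disintegrating \eqref{eq-mecke} and using the insensitivity of $\mu_x$ to null sets, we get for every $x$
\begin{equation}\label{eq-mark}
\mu_x^\bullet=m(d\bH)\,\mu_{x-x(\bH)}(d\bJ)=\overline m(d\bT)\,\mu_{x-x(\bT)}(d\bA).
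\end{equation}
We will show that $\cN^\bullet$ has the same form as $\mu_0^\bullet$, with an unknown measure in place of $\overline m$, and then use reflection to identify that measure.

\begin{lemma}\label{lem-match}
On a disk of any weight with any subdivision, lengths match and the curves have finite length. In particular, $\cN$ is concentrated on tuples of mismatch $0$.
\end{lemma}
\begin{proof}
A thin disk is an initial segment of a thin wedge, so (I1) applies. For a thick disk, \eqref{eq-disk-from-wedge} and (a) show that events which depend only on the field to the left of a vertical line, and are null for $P$, are null for $\Pd$. By (I1), the claim therefore holds for every proper initial segment of every curve. By (I2), it also holds for every proper final segment.
\end{proof}

\begin{lemma}\label{lem-gibbs}
There is a measure $\lambda$ on tails such that $\cN^\bullet=\lambda(d\bT)\,\mu_{-x(\bT)}(d\bA)$.
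\end{lemma}
\begin{proof}
Sample from $\Mw(W)\otimes\cP$, mark a bead in each part, and write the parts as $\bA\bT^{\rm w}$, where $\bT^{\rm w}$ starts with the marked beads. By (I1) and \eqref{eq-mecke}, the law of $(\bA,\bT^{\rm w})$ is a product $\mu\times\theta$ for some $\sigma$-finite measure $\theta$.

Embed the wedge in $\cS$, and let $K$ be the closure of the union of the beads of $\bA$. The set $K$ is bounded on the right, $\cS\setminus K$ is bounded on the left, and $K\cup\{-\infty\}$ is connected. So the component $U$ of $\cS\setminus K$ which reaches $+\infty$ is simply connected. Let $g:U\to\cS_+$ be the end chart which sends the rightmost points of $K$ on the two sides of $\cS$ to the two corners of $\cS_+$. Apply $\Pi_g$ to the field, keeping the curves and the marks. We make two observations.

First, the result is a sample from $\Md(W)\otimes\cP$ with a bead marked in each part. To see this, embed the wedge so that $X$ first hits $-r$ at time $0$, and restrict to the event $U\subset\cS_+$. The marks are components of the complement of the curves, chosen by counting measure. So the curves, the marks and $g$ are independent of the field, and we can apply Proposition~\ref{prop-chart} conditionally on them. We obtain the marked disk, restricted to the event that $X$ hits $-r$ at a time to the left of $U$. As $r\to\infty$, the restricting events increase to sets of full measure for both the wedge and the disk, which proves the claim.

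Second, $\Pi_g$ does not change the field on a neighborhood of $K$, so it does not change $\bA$. Moreover, it acts on $\bT^{\rm w}$ in a way that depends on $\bA$ only through $x=x(\bA)$. Indeed, since lengths match, the point at distance $s$ along the right side of $T^{\rm w}_j$ is glued to the point at distance $s+x_j$ along the left side of $T^{\rm w}_{j+1}$ whenever $s,s+x_j\ge0$. The initial arcs of these sides which are left over lie in $K$. By (I3), the pair $(x,\bT^{\rm w})$ thus determines the field $g\bullet\phi$ and the position in $\cS_+$ of each bead contained in $U$. The operation $\Pi_g$ uses nothing else.

Let $\lambda_x$ be the law of the new tail when the mismatch is $x$ and $\bT^{\rm w}\sim\theta$. The two observations give
\[
\cN^\bullet=\int\mu_x(d\bA)\,\lambda_x(d\bT)\,dx .
\]
By Lemma~\ref{lem-match}, $x=x(\bA)=-x(\bT)$ almost everywhere under this measure. So we may take $\lambda=\int\lambda_x\,dx$.
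\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-thin}]
By (I2) and Lemma~\ref{lem-gibbs}, we also have $\cN^\bullet=\lambda'(d\bH)\,\mu_{-x(\bH)}(d\bJ)$, where $\lambda'$ is the reflection of $\lambda$.

Now sample from $\cN$ and mark two beads in each chain by counting measure, the first strictly before the second. Write the result as $\bH\bC\bT$, where $\bH$ ends with the first marks and $\bT$ begins with the second marks. We compute its law in two ways. We can apply Lemma~\ref{lem-gibbs} at the second marks, and then \eqref{eq-mark} to what precedes them. Or we can apply the reflected lemma at the first marks, and then \eqref{eq-mark} to what follows them. This gives
\begin{equation}\label{eq-two-ways}
m(d\bH)\,\lambda(d\bT)\,\mu_{-x(\bH)-x(\bT)}(d\bC)=\lambda'(d\bH)\,\overline m(d\bT)\,\mu_{-x(\bH)-x(\bT)}(d\bC).
\end{equation}

Choose a function $k>0$ with $\mu[k]<\infty$. Then $q(x):=\mu_x[k]\in(0,\infty)$ for almost every $x$. The mismatch has an absolutely continuous law under $m$ and under $\overline m$. Hence $q(-x(\bH)-x(\bT))\in(0,\infty)$ almost everywhere, under both $m\times\lambda$ and $\lambda'\times\overline m$. Weighting \eqref{eq-two-ways} by $k(\bC)/q(-x(\bH)-x(\bT))$ and integrating out $\bC$, we get
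\[
m\times\lambda=\lambda'\times\overline m .
\]
Take a set $F$ of heads with $0<m(F)<\infty$. It follows that $\lambda=c\,\overline m$ with $c=\lambda'(F)/m(F)\in[0,\infty]$. By Lemma~\ref{lem-gibbs} and \eqref{eq-mark}, $\cN^\bullet=c\,\mu_0^\bullet$, and therefore $\cN=c\,\mu_0$. Finally, $\cN$ is nonzero, and it is $\sigma$-finite because the parts determine the surface. Thus $0<c<\infty$.
\end{proof}

\section{Conclusion of the proof}\label{sec-end}

We first remove the restrictions on the weights, following \cite[Section 6]{AHS}, and then prescribe the outer boundary lengths.

\subsection{General weights}

Let $\sigma,\sigma'$ be measures on tuples of chains, disintegrated according to the left length of the first chain and the right length of the last chain. Define
\[
\sigma*\sigma':=\int_{(0,\infty)^3}\sigma(\ell,s)\times\sigma'(s,\ell')\,d\ell\,ds\,d\ell' .
\]
This operation is associative and does not depend on the versions of the disintegrations. It commutes with subdividing a factor, which does not change the outer lengths of that factor. We write $\propto$ for equality up to a constant in $(0,\infty)$.

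\begin{proposition}\label{prop-all}
For every subdivision $\cP$ of $W>0$ into $(W_1,\dots,W_n)$, the law $\cN$ of the parts under $\Md(W)\otimes\cP$ satisfies $\cN\propto\Md(W_1)*\cdots*\Md(W_n)$.
\end{proposition}
\begin{proof}
\emph{Case 1: all $W_j<\crit$, and $W\ge\crit$.} This is Proposition~\ref{prop-thin}.

\emph{Case 2: $W<\crit$.} Put $W'=\crit-W$. Apply Case~1 to the one-step subdivision of $\crit$ into $(W,W')$, and to its refinement in which the left part is subdivided by $\cP$. Comparing the results gives
\[
\cN*\Md(W')\propto\Md(W_1)*\cdots*\Md(W_n)*\Md(W').
\]
To cancel the last factor, choose $k>0$ with $\Md(W')[k]<\infty$. The function $q(s)=\int\Md(W';s,\ell')[k]\,d\ell'$ lies in $(0,\infty)$ for almost every $s$. Weight both sides by $k(D)/q(L(D))$, where $D$ is the last chain, and integrate out $D$.

\emph{Case 3: general weights.} For each $j$, choose a subdivision $\cP_j$ of $W_j$ into weights less than $\crit$, possibly with no steps. Sample from $\cN$ and subdivide the $j$th part by $\cP_j$ for every $j$. By Cases 1 and 2, the law of the resulting small parts is proportional to the $*$-product of the corresponding thin disk measures. If we start instead from $\Md(W_1)*\cdots*\Md(W_n)$, we get a multiple of the same product, by Cases 1 and 2 applied to each $\cP_j$. In both constructions, Lemma~\ref{lem-match} and (I3) show that each large part is recovered by welding its small parts. So the two laws of the large parts are proportional.
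\end{proof}

\subsection{Every pair of boundary lengths}\label{subsec-every}

Proposition~\ref{prop-all} and the uniqueness of disintegrations give \eqref{eq-many} for almost every $(\ell_0,\ell_n)$. To reach every pair, we change the outer lengths by an explicit transformation that leaves the field near the curves untouched.

Given a measure $\sigma$ on chains, let $\sigma^\circ$ be obtained from $\sigma^\bullet$ by also choosing an embedding of the marked bead in $\cS$, according to Lebesgue measure on translations. Like $\sigma^\bullet$, it determines $\sigma$. Fix a left bump $f$ and a length $\ell^*>0$, and define a transformation $T_f$ as follows. Add to the field $\phi$ of the marked bead the multiple of $f$ which makes the left length of the chain equal to $\ell^*$, discarding the sample if there is none. Call the new field $\phi^*$, and weight by $p_f(\phi^*)/p_f(\phi)$, with $p_f$ as in \eqref{eq-pf}.

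\begin{lemma}\label{lem-transport}
For all $W,\ell'>0$ and $\ell>\ell^*$, the transformation $T_f$ sends $\Md(W;\ell,\ell')^\circ$ to $\Md(W;\ell^*,\ell')^\circ$.
\end{lemma}
\begin{proof}
By \eqref{eq-thin-disint}, it suffices to treat $W\ge\crit$. Restrict to the event that $X$ first hits $-r$ at a time $\tau$ such that $f$ is supported in $\{\Re z>\tau+1\}$. This event is unaffected by adding multiples of $f$, and increases to a set of full measure as $r\to\infty$. Translate so that $\tau=0$. Before the lengths are fixed, the field then has law $\Pd$, and $f$ is replaced by an independent translate, on which we condition. Choose $t$ such that $f$ is supported in $\{1<\Re z<t\}$, and place the bumps $f_1,f_2$ of Section~\ref{subsec-disint} in $\{0<\Re z<1\}$.

Under $P$, the coefficients of $f,f_1,f_2$ are independent standard Gaussians, independent of the rest of the field. By (a), $\Pd$ is obtained from $P$ by resampling $X$ after time $t$, so the same holds under $\Pd$. By the exchange principle, we may fix the left length by adjusting the coefficient of $f$ instead of that of $f_1$. Thus, on our event, $\Md(W;\ell,\ell')^\circ$ is obtained from a measure not depending on $\ell$ by adjusting the coefficient of $f$ so that $L=\ell$ and weighting by $p_f$. Whenever $\ell^*$ can be attained in this way, so can the larger value $\ell$. The lemma follows.
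\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-many}]
Let $\Lambda(\ell,\ell')$ be the law of the parts under $\Md(W;\ell,\ell')\otimes\cP$. Let $\Lambda'(\ell,\ell')$ be the right side of \eqref{eq-many} with $(\ell_0,\ell_n)=(\ell,\ell')$ and with $c$ given by Proposition~\ref{prop-all}. We apply $\circ$ and $T_f$ to the first part, and claim that for $\ell>\ell^*$,
\begin{equation}\label{eq-transport}
T_f\text{ sends }\Lambda(\ell,\ell')^\circ\text{ to }\Lambda(\ell^*,\ell')^\circ,\text{ and sends }\Lambda'(\ell,\ell')^\circ\text{ to }\Lambda'(\ell^*,\ell')^\circ .
\end{equation}
For $\Lambda'$, this is Lemma~\ref{lem-transport} applied to the first factor.

For $\Lambda$, consider the bead of the whole surface which contains the marked bead, and choose an embedding of it according to Lebesgue measure as well. Let $\psi$ be the conformal map from the marked bead in this embedding to its own chosen embedding. Then $f\circ\psi$ is a left bump for the whole surface, supported away from the curves. It depends only on the curves and on the choices of mark and $\psi$, which are independent of the field. The quantity \eqref{eq-pf} is the same in both coordinates. Indeed, quantum length is invariant, and $Q\log|\psi'|$ is harmonic with zero normal derivative along the left side, hence orthogonal to $f\circ\psi$ for $(\cdot,\cdot)_\nabla$. So Lemma~\ref{lem-transport} applies to the whole surface, conditionally on the curves, the mark and $\psi$. Relative to the embedding of the marked bead, the extra embedding is an independent Lebesgue translation that $T_f$ does not affect, so we can drop it. This proves \eqref{eq-transport}.

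Now let $\ell_0,\ell_n>0$ be arbitrary. By Proposition~\ref{prop-all} and Lemma~\ref{lem-match}, there are $\ell>\ell_0$ and $\ell'>\ell_n$ such that $\Lambda(\ell,\ell')=\Lambda'(\ell,\ell')$ and lengths match under $\Md(W;\ell,\ell')\otimes\cP$. By \eqref{eq-transport}, $\Lambda(\ell_0,\ell')=\Lambda'(\ell_0,\ell')$. The same argument with a right bump in the last part gives $\Lambda(\ell_0,\ell_n)=\Lambda'(\ell_0,\ell_n)$. Neither transformation changes the field near the curves, so lengths also match under $\Md(W;\ell_0,\ell_n)\otimes\cP$. By (I3), the curve-decorated surface is the conformal welding of its parts and is determined by them. This proves Theorem~\ref{thm-many}, and with it Theorem~\ref{thm-two}.
\end{proof}

\end{document}
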